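# Defect-free limits of the fibred JKO scheme in all dimensions and on unbounded non-convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinze, Hopf and Liero proved that the fibred JKO scheme for Cahn–Hilliard systems with a continuum of types converges weakly to dissipative solutions, which satisfy the equation only up to defects. We prove that, after a measure-preserving relabelling of the types, the scheme converges strongly to an exact weak solution. This holds in every dimension and on every uniformly smooth domain, including the unbounded non-convex ones that they leave open. We also prove that every weak solution satisfies the entropy balance with equality. If $d\le3$ or the quartic term is absent, the same holds for the energy balance, by a new chain rule for the Dirichlet energy. Finally, we prove weak–strong uniqueness in all dimensions.

## 1. Setting and results

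### 1.1 The problem

Let $\Omega\subset\mathbb R^d$ be a connected open set that is *uniformly smooth*. This means that in balls of a fixed radius centred on $\partial\Omega$ it is the region above a graph, with bounds on the derivatives of each order that do not depend on the centre. Examples are $\mathbb R^d$ and smooth bounded, exterior or periodic domains. Let $X=\overline\Omega$, with intrinsic distance $d_X$ and outer normal $\mathbf n$, and put $\varrho=d_X(\cdot,x_0)$ for a fixed $x_0$.

The types form a Polish probability space $(Y,\nu)$. Let $\alpha,\kappa\in L^\infty(Y)$ be bounded below by positive constants, and let $\beta\ge0$ be a bounded symmetric kernel. Let $f(s)=\frac\vartheta4s^2(1-s)^2$ with $\vartheta\ge0$.

We write $\iint$ for the integral over $\Omega\times Y$, $\|\cdot\|_r$ for the norm of $L^r(\Omega\times Y)$, and $|\cdot|_r$ for that of $L^r(\Omega)$. Derivatives act on $x$. "Loc" refers to bounded subsets of $X$, up to the boundary, and never localises $Y$. For $u=u(x,y)$ set
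$$U=\int_Y\kappa u\,d\nu,\quad Bu=\int_Y\beta(\cdot,y')u(x,y')\,d\nu(y'),\quad \Phi_u=\kappa f'(U)+Bu,\quad w=-\Delta u,\quad p=\alpha w+\Phi_u.$$
The system studied in [HHL] is
$$\partial_tu=\operatorname{div}(u\nabla p),\qquad \partial_{\mathbf n}u=u\,\partial_{\mathbf n}p=0\ \text{ on }\partial\Omega.\tag{1.1}$$
Its energy $\mathcal E=\mathcal E_1+\mathcal E_0$, entropy $\mathcal H$ and entropy production $\mathcal I$ are
$$\mathcal E_1=\tfrac12\iint\alpha|\nabla u|^2,\qquad \mathcal E_0=\int f(U)+\tfrac12\iint uBu,\qquad \mathcal H=\iint u\log u,$$
$$\mathcal I=\iint\alpha|\Delta u|^2+\int f''(U)|\nabla U|^2+\iint B\nabla u\cdot\nabla u.$$

A *state* is a function $u\in L^2(Y;H^1(\Omega))$ whose fibres $u_y=u(\cdot,y)$ are probability densities, with finite energy and finite moment $\iint\varrho^2u$. The fibred distance is $\mathcal W^2(u,g)=\int W^2(u_y,g_y)\,d\nu$, where $W$ is the quadratic Wasserstein distance on $(X,d_X)$. One step of the JKO scheme is
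$$\text{minimise}\quad \mathcal E(u)+\frac1{2h}\mathcal W^2(u,g)\quad\text{over all states }u.\tag{1.2}$$
Starting from $u^0=u_0$, let $u^k$ solve (1.2) with $g=u^{k-1}$ and $h=\tau$. For $t\in((k-1)\tau,k\tau]$ put $u_\tau(t)=u^k$. The De Giorgi interpolant $\tilde u_\tau(t)$ is any minimiser with $g=u^{k-1}$ and $h=t-(k-1)\tau$.

Call a state *regular* if $D^2u$ and $\vartheta\nabla(U^2)$ lie in $L^2_{\rm loc}$ and $\partial_{\mathbf n}u=0$. Since $\vartheta U\in L^4$, we then have
$$\nabla f'(U)=\tfrac\vartheta2\big(3(U-1)\nabla(U^2)+\nabla U\big)\in L^{4/3}_{\rm loc}\tag{1.3}$$
and $u\nabla\Phi_u\in L^1_{\rm loc}$. The flux $-u\nabla p$ is defined, for a.e. $y$, as the distribution
$$j_u=-\alpha\big(\nabla(uw)-w\nabla u\big)-u\nabla\Phi_u.\tag{1.4}$$
Put $\mathcal D(u)=\iint|j_u|^2/u$ if $j_u$ is a function vanishing on $\{u=0\}$, and $\mathcal D(u)=\infty$ otherwise. Quotients by $u$ are set to zero on $\{u=0\}$. Recall that $\nabla u$ and $w$ vanish a.e. on this set.

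**Definition.** A *weak solution* on $[0,T]$ is a curve of states $u\in C([0,T];L^1\cap L^2)$, with bounded energy and moment, such that:

* $D^2u,\ \vartheta\nabla(U^2)\in L^2(0,T;L^2_{\rm loc})$ and $\partial_{\mathbf n}u=0$;
* $\int_0^T\mathcal D(u)\,dt<\infty$;
* with $m=j_u$, for every $t$ and every $\varphi\in C_c^\infty(X)$,
$$\int\varphi\,(u(t)-u(0))\,dx=\int_0^t\!\int m\cdot\nabla\varphi\,dx\,ds\quad\text{for a.e. }y.\tag{1.5}$$

An *extension* of the type space is a measure-preserving map $\pi$ from $I=[0,1]$, with Lebesgue measure, to $(Y,\nu)$. On an extension we consider (1.1) with the pulled-back coefficients. The joint distribution of coefficients and initial data is unchanged.

### 1.2 Previous results

The best results known to me for (1.1) are those of Heinze, Hopf and Liero [HHL].

* **Whole space** [HHL, Thm 2.4]. If $d\le3$, or $\vartheta=0$, or there is one type, a subsequence of the scheme converges weakly to a *dissipative solution*. This is a quadruple $(u,j,E,H)$ with $E\ge\mathcal E(u)$ and $H\ge\mathcal H(u)$. It satisfies (1.5) with $m=j$, together with energy and entropy inequalities. The flux is not identified: $j-j_u$ is only bounded by the defects $E-\mathcal E(u)$ and $H-\mathcal H(u)$.
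* **Bounded domains** [HHL, Thm 2.7]. There is an analogous result in all dimensions, with no entropy inequality.
* In both cases the defects are shown to vanish for finitely many types.
* Weak–strong uniqueness holds on $\mathbb R^d$, and on bounded domains if $d\le5$ or $\vartheta=0$. The strong solution needs five spatial derivatives [HHL, Thms 2.5, 2.8].
* Unbounded non-convex domains are stated there as an open question.

Scalar variational schemes were studied in [MMS, LMS, KL]. Murai [M] treats nonlinear concave mobilities on bounded non-convex domains. Matthes and Pazukhina [MP, §1.3] note that the only chain rule they know for a fourth-order gradient flow is the one for the Fisher information [GST], and that its transfer to the Dirichlet energy is not evident.

### 1.3 New results

Unless stated otherwise, $d$, $\vartheta$, $\nu$ and $\Omega$ are arbitrary as in §1.1.

**Theorem 1 (strong convergence to an exact solution).** Let $u_0$ be a state. Along a subsequence of any sequence $\tau\downarrow0$, there are measure-preserving maps $\pi_\tau,\pi:I\to Y$ with $\pi_\tau\to\pi$ a.e., and a global weak solution $u$ on the extension $\pi$, with $u(0)=u_0\circ\pi$, such that for all $T$:
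$$u_\tau(t)\circ\pi_\tau,\ \tilde u_\tau(t)\circ\pi_\tau\to u(t)\quad\text{in }(L^1\cap L^2)(\Omega\times I),\ \text{uniformly for }t\le T,$$
$$u_\tau\circ\pi_\tau\to u\quad\text{in }L^2((0,T)\times I;H^1_{\rm loc}).$$
For every $t$ we have $\mathcal E(u(t))+\int_0^t\mathcal D(u)\le\mathcal E(u_0)$.

If $d\le3$ or $\vartheta=0$, then moreover $\mathcal E(u_\tau(t))\to\mathcal E(u(t))$ and $u_\tau(t)\circ\pi_\tau\to u(t)$ in $L^2(I;H^1(\Omega))$ for every $t$.

**Theorem 2 (exact balance laws).** Let $u$ be any weak solution, and let $0\le s\le t\le T$.

(a) We have $u\in L^2((0,T)\times Y;H^2(\Omega))$, $\vartheta U^2\in L^2(0,T;H^1(\Omega))$, and
$$\mathcal H(u(t))+\int_s^t\mathcal I(u)=\mathcal H(u(s)).$$

(b) If $d\le3$ or $\vartheta=0$, then $u\in L^3((0,T)\times Y;W^{2,3}(\Omega))$ and
$$\mathcal E(u(t))+\int_s^t\mathcal D(u)=\mathcal E(u(s)).$$

Part (b) follows from a chain rule along general curves (Proposition 6.2). It includes the thin-film equation $\partial_tu=-\operatorname{div}(u\nabla\Delta u)$ in every dimension.

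**Theorem 3 (identification of the defects).** In Theorem 1, let $\bar u$ and $\bar\jmath$ be the conditional expectations of $u$ and $j_u$ given $\pi=y$, and let $z=u-\bar u\circ\pi$.

(a) For every $t$, $u_\tau(t)\rightharpoonup\bar u(t)$ in $L^2(Y;H^1)$ and $\mathcal E(u)-\mathcal E(\bar u)=\frac12\iint\alpha|\nabla z|^2$. For a.e. $t$ and all tangential $\xi\in L^\infty(Y;C_b^2)$,
$$\langle\bar\jmath-j_{\bar u},\xi\rangle=\iint_{\Omega\times I}\alpha\Big(\tfrac12|\nabla z|^2\operatorname{div}\xi+\nabla z\cdot D\xi\,\nabla z+z\nabla z\cdot\nabla\operatorname{div}\xi\Big).\tag{1.6}$$
Consequently $\bar u$ is a dissipative solution in the sense of [HHL, Def. 2.3], read on $\Omega$ with tangential test fields and with the flux written as in (1.4).

(b) The following are equivalent: $\bar u$ is a weak solution on $Y$; $z=0$; $u_\tau(t)\to\bar u(t)$ strongly in $L^2$ for all $t$. They hold whenever $\nu$ is purely atomic.

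Thus dissipative solutions, with the entropy inequality, exist in all dimensions and on all uniformly smooth domains. Those produced by the scheme are averages of exact solutions.

**Theorem 4 (weak–strong uniqueness).** Let $v>0$ be a weak solution on $[0,T]$ with $\nabla\log v,\ \Delta\log v\in L^\infty((0,T)\times\Omega\times Y)$. On every extension $\pi$, the only weak solution with datum $v(0)\circ\pi$ is $v\circ\pi$. The whole family $u_\tau$ started from $v(0)$ converges to $v$ in $L^\infty(0,T;L^2)$.

**What is not claimed.** I do not prove $z=0$ for diffuse $\nu$ and general data. By Theorem 3(b), relabelling is needed exactly when the weak limit of [HHL] fails to solve (1.1). For $d\ge4$ and $\vartheta>0$ I obtain only the energy inequality. Theorem 4 covers all limits of the scheme, but not all abstract dissipative solutions.

**Borrowed ideas.** Obtaining $H^2$ bounds from the metric slope is due to Gau, Hopf and Liero [GHL] and is used in [HHL, §4.3]. We replace their heat flow by a weighted resolvent, which removes the need for finite volume. Relabelling is Skorokhod's representation, used as in the theory of martingale solutions. Section 8 develops the relative entropy computation of [HHL, §5.2].

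## 2. Tools

On $\Omega$ the Sobolev and Gagliardo–Nirenberg inequalities hold. In particular,
$$|v|_2^2\le\delta|\nabla v|_2^2+C_\delta|v|_1^2\qquad(\delta>0).\tag{2.1}$$
So the energy of a state controls its norm in $L^2(Y;H^1)$, and $\vartheta|U|_4^4$. Energy and moment together control $\iint u(1+\log^2u)$. To see this, use $u\log^2u\le C(u^\theta+u^2)$ with $\frac d{d+2}<\theta<1$, and Hölder's inequality.

Call $v\in H^1_{\rm loc}$ *Neumann* if $\Delta v\in L^2_{\rm loc}$ and $\int\nabla v\cdot\nabla\varphi=-\int\varphi\Delta v$ for all $\varphi\in C_c^\infty(X)$. Equivalently, $v\in H^2_{\rm loc}$ and $\partial_{\mathbf n}v=0$. Fix
$$\chi(x)=e^{-\sqrt{1+|x|^2}},\qquad\text{so that}\quad|\nabla\chi|\le\chi\le1.$$
Summing the standard local $W^{2,r}$ estimates [ADN] over a uniform cover by balls gives, for Neumann $v$,
$$|v|_{W^{2,r}}\le C(|\Delta v|_r+|v|_1),\qquad|\chi D^2v|_2+|\chi\nabla v|_2\le C(|\chi\Delta v|_2+|v|_1).\tag{2.2}$$
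Here $C$ is independent of $r\in[2,3]$, and each left side is finite whenever the right side is.

Choose a smooth function $\lambda$, bounded with all its derivatives, with $\lambda<0$ in $\Omega$ and $\lambda=0$, $\nabla\lambda=\mathbf n$ on $\partial\Omega$. Take $\psi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball, and put
$$\psi_n=\big(\psi(x/n)-\lambda\nabla\lambda\cdot\nabla[\psi(x/n)]\big)^2.$$
These cut-offs are Neumann, uniformly bounded, and equal to $1$ for $|x|<n$. They satisfy $|\nabla\psi_n|\le Cn^{-1}\sqrt{\psi_n}$ and $|D^2\psi_n|\le C/n$.

The next lemma is a weighted form of the Lions–Villani inequality [LV].

**Lemma 2.1.** For a Neumann probability density $v$ and $2\le r\le3$,
$$\big||\nabla v|^2/v\big|_r\le C(1+|\Delta v|_r),\qquad\big|\chi|\nabla v|^2/v\big|_2\le C(1+|\chi\Delta v|_2).\tag{2.3}$$
For a regular state, $|\nabla u|^2/u$ is controlled in $L^2_{\rm loc}$ by the local $L^2$ norms of $\nabla u$ and $D^2u$.

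*Proof.* Let $v\in W^{2,r}_{\rm loc}$, let $\omega\ge0$ be Lipschitz with compact support, and put $b=\min(|\nabla v|^2,k)^{r-1}$. The field $\omega^rb\nabla v$ is tangential, so
$$(r-1)\int\frac{\omega^rb|\nabla v|^2}{(v+\varepsilon)^r}=\int\frac{\operatorname{div}(\omega^rb\nabla v)}{(v+\varepsilon)^{r-1}}\le C\int\frac{\omega^{r-1}b}{(v+\varepsilon)^{r-1}}\big(\omega|D^2v|+|\nabla\omega||\nabla v|\big).$$
Apply Hölder's inequality and $b^{r/(r-1)}\le b|\nabla v|^2$. Letting $k\to\infty$ and $\varepsilon\to0$ gives
$$\big|\omega|\nabla v|^2/v\big|_r\le C\big|\omega|D^2v|+|\nabla\omega||\nabla v|\big|_r.$$
This is the local claim. For (2.3), take $\omega=\psi_n$ or $\omega=\chi\psi_n$ and use (2.2). ∎

Call $\xi(x,y)$ *admissible* if $y\mapsto\xi(\cdot,y)$ is measurable and takes finitely many values, each a tangential field in $C_c^\infty(X;\mathbb R^d)$. For regular $u$ put
$$J_u(\xi)=\iint\big(\alpha w\operatorname{div}(u\xi)-u\nabla\Phi_u\cdot\xi\big).$$
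Then
$$\mathcal D(u)=\sup_{\xi\text{ admissible}}\Big(2J_u(\xi)-\iint u|\xi|^2\Big).\tag{2.4}$$
Indeed, if the supremum is finite, the Riesz theorem in $L^2(u\,dx\,d\nu)$ gives $\mathcal D(u)<\infty$. If $\mathcal D(u)<\infty$, then $uw\in W^{1,1}_{\rm loc}$ by (1.4), and integration by parts gives $J_u(\xi)=\iint j_u\cdot\xi$. Admissible fields are dense in $L^2(u\,dx\,d\nu)$, so (2.4) follows.

## 3. One step of the scheme

Problem (1.2) has a solution by the direct method, as in [HHL, Prop. 3.4]. Along a minimising sequence converging weakly in $L^2(Y;H^1)$, every average $\int a\,u_n\,d\nu$ with $a\in L^\infty(Y)$ converges strongly in $L^2(\Omega)$. This follows from Rellich's theorem, the moment bound and (2.1). Hence $U_n$ and $Bu_n$ converge strongly, and $\mathcal E_0$ is lower semicontinuous. The other terms are convex and strongly lower semicontinuous.

**Proposition 3.1.** Let $u$ solve (1.2) with $\mathcal E(g)\le M$, and put $\sigma=\mathcal W(u,g)/h$. Then $u$ is regular, and
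$$\|\chi D^2u\|_2^2+\vartheta|\chi\nabla(U^2)|_2^2\le C_M(1+\sigma^{4/3}),\qquad\mathcal D(u)\le\sigma^2.\tag{3.1}$$
For every Neumann $\varphi\in C_c^\infty(X)$,
$$\int_Y\Big|\int\varphi(u-g)\,dx-h\int j_u\cdot\nabla\varphi\,dx\Big|\,d\nu\le C_\varphi\mathcal W^2(u,g).\tag{3.2}$$

*Proof.* **Step 1: freezing the potential.** Let $v$ be a state. Compare $u$ with $u+\theta(v-u)$ and let $\theta\downarrow0$. Along this segment $\mathcal E_1$ and $\mathcal W^2(\cdot,g)$ are convex, and $\mathcal E_0$ is a polynomial in $\theta$. Hence
$$\mathcal E_1(u)-\mathcal E_1(v)+\iint\Phi_u(u-v)\le\frac{\mathcal W^2(v,g)-\mathcal W^2(u,g)}{2h}\le\sigma\mathcal W(u,v)+\frac{\mathcal W^2(u,v)}{2h}.\tag{3.3}$$

**Step 2: regularity.** Put $\eta=\chi^2$ and let $0<s\le\min(h,\frac14)$. In each fibre define $v$ by
$$\int v\varphi+s\int\eta\nabla v\cdot\nabla\varphi=\int u\varphi,\tag{3.4}$$
where $v$ and $\varphi$ range over $\{\varphi\in L^2:\chi\nabla\varphi\in L^2\}$. The map $u\mapsto v$ is the resolvent of a Dirichlet form. It preserves positivity, contracts every $L^r$, and tends strongly to the identity in $L^2$ as $s\to0$. Testing with $\psi_n$ shows that it preserves mass. It maps $U$ to $V=\int\kappa v\,d\nu$.

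Testing with $\varphi/\eta$ shows that $v$ is Neumann and that $u-v=-s(\eta\Delta v+\nabla\eta\cdot\nabla v)$. Integration by parts and Young's inequality give
$$\int\psi_n\nabla v\cdot\nabla(u-v)\ge s\int\psi_n\big(\tfrac12\eta|\Delta v|^2-2|\nabla v|^2\big)-\frac Cn|u-v|_2\,|\sqrt{\psi_n}\nabla v|_2.$$
Since $2s\le\frac12$, letting $n\to\infty$ yields first $|\nabla v|_2\le2|\nabla u|_2$, and then
$$\mathcal E_1(u)-\mathcal E_1(v)\ge\iint\alpha\nabla v\cdot\nabla(u-v)\ge cs\|\chi\Delta v\|_2^2-C_Ms.\tag{3.5}$$

The function $f_c(t)=f(t)+\frac\vartheta2t^2$ satisfies $f_c''(t)\ge\frac32\vartheta t^2$. Test the equation for $V$ with $f_c'(\min(V,k))$ and let $k\to\infty$. By monotonicity of $f_c'$,
$$\int f_c'(U)(U-V)\ge\int f_c'(V)(U-V)=s\int\eta f_c''(V)|\nabla V|^2.\tag{3.6}$$
The rest of $\Phi_u$ is $Bu-\vartheta\kappa U$, which is bounded in $L^2(Y;H^1)$. By (3.4) it contributes at least $-C_Ms$. So the left side of (3.3) is at least $cs\,a_s-C_Ms$, where
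$$a_s=\|\chi\Delta v\|_2^2+\vartheta|\chi\nabla(V^2)|_2^2<\infty.$$

To bound $\mathcal W(u,v)$ we interpolate linearly, as in [P]. The curve $(1-t^2)u+t^2v$, $0\le t\le1$, solves the continuity equation with flux $-2ts\eta\nabla v$. After extension by zero it does so in $\mathbb R^d$. By the superposition principle [AGS, Thm 8.2.1], it is represented by a measure on absolutely continuous paths with the same action. These paths stay in $X$, so their lengths dominate $d_X$. With (2.3) we obtain
$$\mathcal W^2(u,v)\le4s^2\iint\chi^4\frac{|\nabla v|^2}v\le4s^2|\chi^3|_2\Big\|\chi\frac{|\nabla v|^2}v\Big\|_2\le Cs^2(1+a_s)^{1/2}.$$
In particular $v$ is a state. Since $s\le h$, (3.3) gives
$$c\,a_s\le C_M+C\sigma(1+a_s)^{1/4}+C(1+a_s)^{1/2}.$$
Thus $a_s\le C_M(1+\sigma^{4/3})$. Let $s\to0$ and use (2.2). This shows that $u$ is regular and proves the first bound in (3.1).

**Step 3: the flux.** Let $\Psi_s$ be the flow of an admissible $\xi$, and let $u^s=(\Psi_s)_\#u$ in each fibre. Since $u$ is regular, $(u^s-u)/s\to-\operatorname{div}(u\xi)$ in $L^2(Y;H^1)$.

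Also, $\iint\Phi_uu^s=\iint(\Phi_u\circ\Psi_s)u$ is differentiable at $s=0$. For the quartic part, use $f'(U)\in W^{1,4/3}_{\rm loc}$, together with $\int_A\kappa u\,d\nu\le U\in L^4$ on each of the finitely many sets $A$ where $\xi$ is constant in $y$.

Hence, for $v=u^s$, the left side of (3.3) equals $sJ_u(\xi)+o(s)$. The flow lines give $\mathcal W(u,u^s)\le|s|(\iint u|\xi|^2)^{1/2}+o(s)$. Now (2.4) yields $\mathcal D(u)\le\sigma^2$.

**Step 4: consistency.** Let $\Psi_s$ be the flow of $\nabla\varphi$. Let $\gamma:[0,1]\to X$ be a constant-speed geodesic from $x$ to $x'$, of length $\ell$. The curve $\gamma^s(t)=\Psi_{s(1-t)}(\gamma(t))$ joins $\Psi_s(x)$ to $x'$ inside $X$. For $|s|\le1$,
$$\dot\gamma^s=\dot\gamma-s\nabla\varphi(\gamma)+O(|s|\ell+s^2).$$
Integrating $\frac12|\dot\gamma^s|^2$ gives the pointwise inequality
$$\tfrac12d_X^2(\Psi_s(x),x')\le\tfrac12\ell^2+s\big(\varphi(x)-\varphi(x')\big)+C_\varphi(|s|\ell^2+s^2).$$
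Integrate it against an optimal plan between $u_y$ and $g_y$. Insert the result in the first inequality of (3.3), with $\xi=1_A(y)\nabla\varphi$. Using both signs of $s$, we find
$$\Big|hJ_u(1_A\nabla\varphi)-\int_A\int\varphi(u-g)\Big|\le C_\varphi\int_AW^2(u_y,g_y)\,d\nu.$$
Since $A\subset Y$ is an arbitrary measurable set, (3.2) follows. ∎

## 4. Convergence after relabelling

We prove Theorem 1 except for its last sentence, which is proved in §6.

Let $\sigma_\tau(t)$ and $\tilde\sigma_\tau(t)$ be the values of $\sigma$ for the minimisers $u_\tau(t)$ and $\tilde u_\tau(t)$. By [AGS, Lemma 3.1.2 and Thm 3.1.4], the distance $\mathcal W(\tilde u_\tau(t),u^{k-1})$ is non-decreasing on each step, and
$$\mathcal E(u^k)+\tfrac12\int_0^{k\tau}(\sigma_\tau^2+\tilde\sigma_\tau^2)\,dt\le\mathcal E(u_0).\tag{4.1}$$
Hence both interpolants have bounded energy and locally bounded moments, and
$$\mathcal W(u_\tau(s),u_\tau(t))\le C(|t-s|+\tau)^{1/2},\qquad\mathcal W(\tilde u_\tau(t),u_\tau(t))\le C\tau^{1/2}.\tag{4.2}$$

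**Step 1: a modulus of continuity.** Let $K_L$ be the set of probability densities with $|v|_{H^1}^2+\int\varrho^2v\le L$. It is compact in $L^1(\Omega)$. So on $K_L$, $W(v_n,v_n')\to0$ implies $|v_n-v_n'|_1\to0$.

For states with bounded energy and moment, $\nu\{y:u_y\notin K_L\}\le C/L$. For sequences of such states it follows that
$$\mathcal W(u_n,u_n')\to0\ \Longrightarrow\ \|u_n-u_n'\|_1\to0\ \Longrightarrow\ \|u_n-u_n'\|_2\to0,\tag{4.3}$$
where the last step uses (2.1).

**Step 2: relabelling.** Regard
$$y\mapsto\big(y,(u_\tau(t,\cdot,y))_{t\in\mathbb Q_{\ge0}}\big)$$
as a random variable on $(Y,\nu)$ with values in the Polish space $Y\times L^1(\Omega)^{\mathbb Q_{\ge0}}$. By Step 1, its laws are tight. By the theorems of Prokhorov and Skorokhod, a subsequence has copies on $I$ that converge a.e.

Call the first components of these copies $\pi_\tau$, and their limit $\pi$. All have law $\nu$. Each joint law is concentrated on a graph, so the other components equal $\hat u_\tau(t):=u_\tau(t)\circ\pi_\tau$ a.e.

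By dominated convergence, $\hat u_\tau(t)$ converges in $L^1(\Omega\times I)$ for rational $t$. By (2.1) it converges in $L^2$. By (4.2) and (4.3), the convergence extends to all $t$, locally uniformly. The limit $u$ is continuous in $L^1\cap L^2$, and $\tilde u_\tau\circ\pi_\tau$ has the same limit.

For $a\in L^2(Y)$, possibly with values in a separable Hilbert space,
$$a\circ\pi_\tau\to a\circ\pi\quad\text{in }L^2(I).\tag{4.4}$$
This is clear for bounded continuous $a$, and extends by density because the compositions are isometries. The same holds on $Y\times Y$.

Therefore $u(0)=u_0\circ\pi$. The pulled-back coefficients $\alpha_\tau,\kappa_\tau$ converge boundedly in measure, and the operators $B_\tau$ converge in norm on $L^2(I)$. Thus $\sqrt{\alpha_\tau}\nabla\hat u_\tau(t)\rightharpoonup\sqrt\alpha\nabla u(t)$, and both $\mathcal E_1$ and $\mathcal E_0$ are lower semicontinuous along $\hat u_\tau(t)$. In particular $u(t)$ is a state, with bounded energy and locally bounded moment. The conclusions of Proposition 3.1 are invariant under pull-back.

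**Step 3: passage to the limit in the flux.** Let $S$ be a bounded time interval, or a single time with unit mass. Suppose that regular states $u_n$ on the extensions $\pi_{\tau_n}$ have bounded energy and converge to $u$ in $L^2(S\times\Omega\times I)$. Suppose also that $\chi D^2u_n$ and $\vartheta\chi\nabla(U_n^2)$ are bounded in that space. Then $u$ inherits these bounds and the Neumann condition. We claim that
$$\int_SJ_{u_n}(\xi)\to\int_SJ_u(\xi)\quad\text{for every admissible }\xi\text{ on }\Omega\times I.\tag{4.5}$$

By interpolation, $\nabla u_n\to\nabla u$ strongly in $L^2_{\rm loc}$, while $\Delta u_n\rightharpoonup\Delta u$. This handles the terms with $\alpha$ and $B$.

For the quartic term we follow [HHL, Lemma 4.8]. It equals $-\int_S\int\Xi_n\cdot\nabla f'(U_n)$, where $\Xi_n=\int_I\kappa_{\tau_n}u_n\xi$ and $|\Xi_n|\le CU_n$. If $\vartheta>0$, then $U_n^2$ is bounded in $L^\infty L^2\cap L^2H^1_{\rm loc}$, hence in $L^{2+4/d}_{\rm loc}$. So $U_n$ and $\Xi_n$ converge strongly in $L^4_{\rm loc}$. By (1.3), the term is a pairing of a strongly and a weakly convergent sequence in $L^2$. This proves (4.5).

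**Step 4: conclusion.** By (3.1) and (4.1), Step 3 applies to $\hat u_\tau$ on $(0,T)$. This gives the regularity of $u$ and the convergence in $H^1_{\rm loc}$.

Next fix $t$. Apply Step 3 to either interpolant, along a subsequence realising the lower limit of its $\sigma$, when that limit is finite. By (2.4) and (3.1),
$$\mathcal D(u(t))\le\min\big(\liminf\sigma_\tau^2(t),\ \liminf\tilde\sigma_\tau^2(t)\big)\quad\text{for a.e. }t.$$
Fatou's lemma and (4.1) give, for all $t$,
$$\mathcal E(u(t))\le\liminf\mathcal E(u_\tau(t))\le\limsup\mathcal E(u_\tau(t))\le\mathcal E(u_0)-\int_0^t\mathcal D(u).\tag{4.6}$$

Finally, sum (3.2) over the steps. Use $\sum_k\mathcal W^2(u^k,u^{k-1})\le C\tau$, and use $\|j_{u_\tau}\|_1\le\sigma_\tau$ on the last incomplete step. For Neumann $\varphi$ and measurable $A\subset I$ we obtain
$$\int_A\int\varphi\,(\hat u_\tau(t)-\hat u_\tau(0))=\int_0^tJ_{\hat u_\tau}(1_A\nabla\varphi)\,ds+O(\sqrt\tau).$$
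By (4.5), identity (1.5) holds with $m=j_u$ for Neumann $\varphi$.

For general $\varphi$, take $\theta\in C_c^\infty(\mathbb R)$ with $\theta(0)=0$ and $\theta'(0)=1$. The functions $\varphi-\varepsilon\theta(\lambda/\varepsilon)\nabla\lambda\cdot\nabla\varphi$ are Neumann. As $\varepsilon\to0$ they converge uniformly to $\varphi$, and their gradients converge boundedly and pointwise in $\Omega$. Since $j_u\in L^1$, (1.5) follows. ∎

## 5. The entropy identity

We first justify integration by parts across the vacuum set.

Let $u$ be regular with $\mathcal D(u)<\infty$. For a.e. $y$, the functions $u$, $uw$ and $\Phi_u$ lie in $W^{1,1}_{\rm loc}$. They are therefore locally absolutely continuous on almost every line parallel to an axis. On such lines $w=(uw)/u$ and $p$ are locally absolutely continuous in $\{u>0\}$. By (1.4),
$$\nabla p=\alpha\nabla w+\nabla\Phi_u=-j_u/u\quad\text{a.e. on }\{u>0\}.\tag{5.1}$$

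**Lemma 5.1.** Let $q\in\{p,w\}$, and let $b\in C^1(\mathbb R)$ with $b,b'$ bounded. Let $\psi\in H^1\cap L^\infty(\Omega)$ have bounded support. If $q=w$, assume $\psi\nabla\Phi_u\in L^2$. Then for a.e. $y$,
$$\int\psi\,w\,b(q)=\int_{\{u>0\}}\big(\psi\,b'(q)\nabla q+b(q)\nabla\psi\big)\cdot\nabla u.$$

*Proof.* Take a smooth $\theta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The function $\varphi=\psi\,\theta(u/\delta)b(q)$ is absolutely continuous on almost every line. By (5.1) its gradient is in $L^2$, so $\varphi\in H^1$. Insert it in $\int w\varphi=\int\nabla u\cdot\nabla\varphi$.

The term containing $\theta'$ is at most $C\int_{\{0<u<2\delta\}}|\psi||\nabla u|^2/u$, which tends to $0$ by Lemma 2.1. The other terms converge by dominated convergence, since $2|j_u||\nabla u|/u\le(|j_u|^2+|\nabla u|^2)/u$. ∎

**Proof of Theorem 2(a).** Let $\psi\in C_c^\infty(X)$, and let $\mathcal I_\psi$ denote $\mathcal I$ with the weight $\psi$ in each integral.

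*Step 1.* We show that for a.e. $t$,
$$\iint\psi\frac{j_u\cdot\nabla u}u=-\mathcal I_\psi(u)+\iint\alpha w\nabla\psi\cdot\nabla u.\tag{5.2}$$
In high dimension we do not know that $\nabla f'(U)\cdot\nabla u$ is integrable before averaging in $y$. We therefore cut off using
$$R(x)=\|u(x,\cdot)\|_{L^2(Y)}.$$
Put $\Gamma(x)=\||\nabla u|^2/u\|_{L^2(Y)}$, which is in $L^2_{\rm loc}$. By Cauchy–Schwarz,
$$|\nabla R|^2\le\|\nabla u\|_{L^2(Y)}^2\le R\,\Gamma.\tag{5.3}$$
Let $\zeta_K=1-\theta(R/K)$, with $\theta$ as above. Where $\zeta_K\neq0$ we have $U\le CK$, so $\zeta_K\nabla\Phi_u\in L^2$.

Apply Lemma 5.1 with $q=w$ and weight $\psi\zeta_K$. Let $b$ tend to the identity, with $b(0)=0$, $|b'|\le1$ and $b'\to1$. Multiply by $\alpha$, integrate in $y$, and use (5.1). This gives (5.2) with $\psi\zeta_K$ in place of $\psi$. By (5.3), the term containing $\nabla\zeta_K$ is at most
$$C\int_{\{K\le R\le2K\}}|\psi|\,\|w\|_{L^2(Y)}\,\Gamma\,dx,$$
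which tends to $0$ as $K\to\infty$. Since $f''(U)|\nabla U|^2\in L^1_{\rm loc}$, (5.2) follows.

*Step 2.* Let $h_\varepsilon(a)=(a+\varepsilon)\log(a+\varepsilon)-\varepsilon\log\varepsilon$, and let a superscript $\delta$ denote mollification in time. Since $j_u\in L^2(0,T;L^{4/3})$, we may test the mollified equation with $\psi h_\varepsilon'(u^\delta)$, which lies in $L^4(Y;W^{1,4})$ by Lemma 2.1. Moreover,
$$\frac{2|j_u^\delta||\nabla u^\delta|}{u^\delta}\le\Big(\frac{|j_u|^2+|\nabla u|^2}u\Big)^\delta,$$
and the right side converges in $L^1_{\rm loc}$. So we may let $\delta\to0$. The resulting identity holds for all $s\le t$, because $u$ is continuous in $L^2$. Then let $\varepsilon\to0$ and use (5.2):
$$\Big[\iint\psi\,u\log u\Big]_s^t+\int_s^t\mathcal I_\psi(u)=\int_s^t\!\iint\big(\alpha w\nabla u+(1+\log u)j_u\big)\cdot\nabla\psi.$$

*Step 3.* Take $\psi=\psi_n$. Since $\iint u(1+\log^2u)$ is bounded, the first term is bounded, and the term with $j_u$ is $O(1/n)$. The term with $w$ is at most $\frac Cn\int\!\iint(\psi_nw^2+|\nabla u|^2)$. Also
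$$\mathcal I_{\psi_n}(u)\ge c\iint\psi_nw^2+c\vartheta\int\psi_n|\nabla(U^2)|^2-C.$$
Absorption and Fatou's lemma give $w,\ \vartheta\nabla(U^2)\in L^2$ globally, and (2.2) gives the $H^2$ bound. Letting $n\to\infty$ proves the identity. ∎

## 6. The chain rule and the energy identity

We need an estimate of Bernis type. For positive scalar functions on bounded convex domains, such estimates are due to Bernis and to Grün [G]. Giacomelli, Grün and Utley [GGU] recently extended them to a range that includes linear mobility in every dimension. The version below allows vacuum, coupling and non-convex unbounded domains, and assumes only $H^2$ regularity.

**Proposition 6.1.** Let $u$ be a regular state with $w\in L^2$, $\mathcal D(u)<\infty$ and $\vartheta U\in L^9$. Then
$$\|u\|_{L^3(Y;W^{2,3})}^3+\big\||\nabla u|^2/u\big\|_3^3\le C\big(1+\mathcal D(u)+|\vartheta U|_9^9\big).$$

*Proof.* Put $N_r=1+\|w\|_r$. By (2.2) and (2.3), for $2\le r\le3$,
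$$\|u\|_{L^r(Y;W^{2,r})}+\big\||\nabla u|^2/u\big\|_r\le CN_r.\tag{6.1}$$
We have $|\Phi_u|\le C(U+\vartheta U^3)$ and $\vartheta U^3\in L^2\cap L^3$. Hence $P=p\,1_{\{u>0\}}$ is in $L^2$, and $\alpha w=P-\Phi_u1_{\{u>0\}}$.

*One step of improvement.* Suppose $N_r<\infty$ for some $r\in[2,3)$. Put $r^*=4r/(r+1)\in(r,3)$. Let $r<a\le r^*$, and suppose $U\in L^a$.

Choose an odd $C^1$ function $b$ with $b(t)=|t|^{a-2}t$ on $[-k,k]$ and $0\le b'(t)\le(a-1)|t|^{a-2}1_{\{|t|\le2k\}}$. Then
$$|b(t)|^{a/(a-1)}\le t\,b(t),\qquad b'(t)\le C\,(t\,b(t))^{1-2/a},$$
and $\Lambda=\iint P\,b(P)$ is finite.

Apply Lemma 5.1 with $q=p$ and $\psi=\psi_n$, multiply by $\alpha$, and integrate in $y$. The cut-off term vanishes as $n\to\infty$, because $b(P)$ and $\nabla u$ are in $L^2$. Hence
$$\Lambda\le C\iint b'(P)\frac{|j_u|}{\sqrt u}\frac{|\nabla u|}{\sqrt u}+C\iint|\Phi_u||b(P)|.$$
If $a=r^*$, then $(1-\frac2a)+\frac12+\frac1{2r}=1$. Hölder's inequality and (6.1) give
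$$\Lambda\le C\Lambda^{1-2/a}\mathcal D(u)^{1/2}N_r^{1/2}+C\|\Phi_u\|_a\Lambda^{1-1/a}.$$
Letting $k\to\infty$, we obtain, with $C$ independent of $r$,
$$N_{r^*}\le C\big(1+\mathcal D(u)^{1/4}N_r^{1/4}+\|\Phi_u\|_{r^*}\big)\le\tfrac12N_r+C\big(1+\mathcal D(u)^{1/3}+\|\Phi_u\|_{r^*}\big).\tag{6.2}$$

If $a<r^*$, use $b(\operatorname{sign}(t)(|t|-1)_+)$ instead of $b(t)$. The integrands are then supported in $\{|P|>1\}$, which has finite measure, so Hölder's inequality still applies. This gives $N_a<\infty$.

*Iteration.* If $N_r<\infty$, then $U\in W^{2,r}\subset L^a$ for $r\le a\le r+1/d$. Start from $r=2$ and repeatedly replace $r$ by $\min(r^*,r+1/d)$. After finitely many steps we obtain $U\in L^3$, and hence $\Phi_u\in L^2\cap L^3$.

Now apply (6.2) along $r_0=2$, $r_{i+1}=r_i^*$. This sequence increases to $3$. By Fatou's lemma,
$$N_3\le\limsup_iN_{r_i}\le C\big(1+\mathcal D(u)^{1/3}+\|\Phi_u\|_3\big)<\infty.$$
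Finally, $\|\Phi_u\|_3\le C(|U|_3+|\vartheta U|_9^3)$, and $|U|_3\le\delta N_3+C_\delta$ by Gagliardo–Nirenberg and the mass bound. Absorb this term and use (6.1). ∎

**Proposition 6.2 (chain rule).** Let $d\le3$ or $\vartheta=0$, and put $Q=(0,T)\times\Omega\times Y$. Let $u\in C([0,T];L^2)$ be a curve of states with bounded energy, regular for a.e. $t$, with $w\in L^2(Q)$ and $\int_0^T\mathcal D(u)<\infty$. Suppose that (1.5) holds with some flux $m\in\sqrt u\,L^2(Q)$. Then for all $s\le t$,
$$\mathcal E(u(t))-\mathcal E(u(s))=-\int_s^t\!\iint\frac{m\cdot j_u}u.$$

*Proof.* All spaces and norms $\|\cdot\|_r$ in this proof are over $Q$.

*Step 1: integrability.* If $d\le3$, Agmon's inequality and the $H^1$ bound give
$$|U|_9^9\le|U|_6^6\,|U|_\infty^3\le C|U|_{H^2}^{3/2}\in L^1(0,T).$$
So in both cases Proposition 6.1 shows that $u$, $\nabla u$, $D^2u$ and $|\nabla u|^2/u$ lie in $L^3$. Hence $m\in L^{3/2}$. If $\vartheta>0$, then $U\in L^9$, and Cauchy–Schwarz in $y$ gives
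$$\nabla U\in L^{9/2},\qquad\int_Y\kappa m\,d\nu\in L^{9/5}.$$
It follows that $\sqrt u\,\nabla\Phi_u\in L^2$; the worst term is $\vartheta^2U^5|\nabla U|^2$. Thus, by (1.4),
$$G:=-\alpha^{-1}\big(j_u/\sqrt u+\sqrt u\,\nabla\Phi_u\big)\in L^2,\qquad\nabla(uw)=w\nabla u+\sqrt u\,G\in L^{3/2}.\tag{6.3}$$

*Step 2: the lower-order energy.* Mollify in time, differentiate $\mathcal E_0$, and remove the mollification. The quadratic terms converge because $m\in L^{3/2}$ and $\nabla u\in L^3$. The quartic term converges because $\frac29+\frac29+\frac59=1$. The cubic term is dominated by these two. Since $d\le3$ or $\vartheta=0$, the map $t\mapsto\mathcal E_0(u(t))$ is continuous. So for all $s\le t$,
$$\big[\mathcal E_0(u)\big]_s^t=\int_s^t\!\iint m\cdot\nabla\Phi_u.\tag{6.4}$$

*Step 3: the Dirichlet energy.* With the Neumann Laplacian, put
$$u_\varepsilon=(1-\varepsilon\Delta)^{-1}u,\qquad w_\varepsilon=\frac{u-u_\varepsilon}\varepsilon=-\Delta u_\varepsilon.$$
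For a.e. $t$ we have $w_\varepsilon-\varepsilon\Delta w_\varepsilon=w$. So $\|w_\varepsilon\|_3\le\|w\|_3$ and $w_\varepsilon\to w$ in $L^2$. Applying (2.2) to $u_\varepsilon$ gives $\nabla w_\varepsilon\in L^3$.

The map $u\mapsto\frac12\iint\alpha uw_\varepsilon$ is a bounded symmetric quadratic form on $L^2(\Omega\times Y)$. Mollification in time therefore gives, for all $s\le t$,
$$\Big[\tfrac12\iint\alpha uw_\varepsilon\Big]_s^t=\int_s^t\!\iint\alpha\,\frac m{\sqrt u}\cdot\sqrt u\,\nabla w_\varepsilon.\tag{6.5}$$
By the spectral theorem, the left side tends to $[\mathcal E_1(u)]_s^t$.

The key step is to test the equation for $w_\varepsilon$ with $u(w_\varepsilon-w)$. This function lies in $W^{1,3/2}$ by (6.3). We get
$$\int_Q\nabla w_\varepsilon\cdot\big(u\nabla w_\varepsilon-\sqrt u\,G+(w_\varepsilon-w)\nabla u\big)=-\frac1\varepsilon\int_Qu(w_\varepsilon-w)^2\le0.$$
Therefore
$$\|\sqrt u\,\nabla w_\varepsilon\|_2\le\|G\|_2+\|w_\varepsilon-w\|_3\,\big\||\nabla u|^2/u\big\|_3^{1/2}\le C.$$
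Also $u\nabla w_\varepsilon=\nabla(uw_\varepsilon)-w_\varepsilon\nabla u$ tends to $\sqrt u\,G$ in distributions. So every weak $L^2$ limit of $\sqrt u\,\nabla w_\varepsilon$ equals $G$ on $\{u>0\}$. Passing to the limit in (6.5) gives
$$[\mathcal E_1(u)]_s^t=\int_s^t\!\iint\alpha\,G\cdot m/\sqrt u.$$
Add (6.4) and use the definition of $G$. ∎

**Proof of Theorem 2(b).** By part (a), Proposition 6.2 applies with $m=j_u$. The $W^{2,3}$ bound was obtained in Step 1 of its proof. ∎

**End of the proof of Theorem 1.** If $d\le3$ or $\vartheta=0$, the two ends of (4.6) agree by Theorem 2(b), so the energies converge. Since $\mathcal E_1$ and $\mathcal E_0$ are each lower semicontinuous, $\mathcal E_1$ converges. Hence $\sqrt{\alpha_\tau}\nabla\hat u_\tau(t)$ converges strongly in $L^2$, and so does $\nabla\hat u_\tau(t)$. ∎

## 7. Proof of Theorem 3

(a) For $a\in L^2(\Omega\times Y)$, (4.4) gives
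$$\iint u_\tau(t)a=\iint\hat u_\tau(t)\,(a\circ\pi_\tau)\to\iint u(t)\,(a\circ\pi)=\iint\bar u(t)a.$$
With the energy bound, this proves the weak convergence.

The coefficients depend only on $\pi$. Hence $u$ and $\bar u$ have the same $U$, we have $\Phi_u=\Phi_{\bar u}\circ\pi$, and $\mathcal E_0(u)=\mathcal E_0(\bar u)$. On substituting $u=\bar u\circ\pi+z$, the terms linear in $z$ integrate to zero. This gives the energy formula, and
$$\mathcal I(u)-\mathcal I(\bar u)=\iint\alpha|\Delta z|^2,\qquad\langle\bar\jmath-j_{\bar u},\xi\rangle=-\iint\alpha\Delta z\operatorname{div}(z\xi).\tag{7.1}$$
Integration by parts turns the second identity into (1.6). By Pinsker's inequality,
$$\mathcal H(u)-\mathcal H(\bar u)=\iint u\log\frac u{\bar u\circ\pi}\ge\frac12\int_I|z|_1^2.\tag{7.2}$$

Let $E(t)=\lim\mathcal E(u_\tau(t))$, along a further subsequence given by Helly's theorem, and let $H(t)=\mathcal H(u(t))$. We check the conditions that define a dissipative solution.

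* The pair $(\bar u,\bar\jmath)$ satisfies (1.5), by linearity.
* $E$ is non-increasing and $E\ge\mathcal E(u)\ge\mathcal E(\bar u)$. Lower semicontinuity gives $E(0+)=\mathcal E(u_0)$. Jensen's inequality and (4.6) give $E(t)+\int_0^t\iint|\bar\jmath|^2/\bar u\le\mathcal E(u_0)$.
* By Theorem 2(a), (7.1) and (7.2), $\bar u\in L^2((0,T)\times Y;H^2)$, the function $H$ is absolutely continuous with $H(0)=\mathcal H(u_0)$ and $H\ge\mathcal H(\bar u)$, and $H(t)+\int_0^t\mathcal I(\bar u)\le\mathcal H(u_0)$.
* By (1.6), (2.1) and (7.2),
$$|\langle\bar\jmath-j_{\bar u},\xi\rangle|\le C\|\xi\|_{L^\infty(Y;C_b^2)}\big(E-\mathcal E(\bar u)+H-\mathcal H(\bar u)\big).$$

On bounded domains, Poincaré's inequality removes the entropy defect from the last bound, as required in [HHL, Def. 2.6].

(b) We have $\|u_\tau(t)\|_2^2\to\|u(t)\|_2^2=\|\bar u(t)\|_2^2+\|z(t)\|_2^2$. So strong convergence is equivalent to $z=0$. If $z=0$, then $\bar u$ is a weak solution.

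Conversely, let $\bar u$ be a weak solution. Apply Theorem 2(a) to $u$ and to $\bar u$, and subtract:
$$\mathcal H(u(t))-\mathcal H(\bar u(t))+\int_0^t\!\iint\alpha|\Delta z|^2=0.$$
By (7.2), $z=0$.

If $y$ is an atom of $\nu$, the densities $u_\tau(t,\cdot,y)$ stay in a single compact set $K_L$, so they converge in $L^1$. If $\nu$ is purely atomic, dominated convergence and (2.1) then give strong convergence in $L^2$. ∎

## 8. Proof of Theorem 4

The hypotheses are invariant under pull-back. We may therefore assume that $u$ and $v$ are weak solutions on the same type space, with the same datum. Put
$$a=\nabla\log v,\qquad z=u-v,\qquad Z=U-V,\qquad e=\nabla u-ua=\nabla z-za.$$
The fields $a$ and $e$ are tangential, and $a$ and $\operatorname{div}a$ are bounded. By Theorem 2(a), $e$ and $\operatorname{div}e$ are in $L^2$.

**Step 1: bounds on $v$.** Each $v_y$ has unit mass, and $\log v_y$ is uniformly $d_X$-Lipschitz. So $v$, $V$ and $\nabla V$ are bounded. By (1.5),
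$$\int\varrho\,v(t)\,dx\le\mu(y):=\int\varrho\,v(0)\,dx+\int_0^T|j_v|_1\,dt,\qquad\mu\in L^2(Y).$$
At least half of the mass lies in $\{\varrho\le2\mu\}$, a set of volume at most $C\mu^d$. The Lipschitz bound then gives
$$|\log v|\le C(1+\varrho+\mu).\tag{8.1}$$
In particular $j_u\log v\in L^1$, and $\log v$ is continuous in time with values in $L^2_{\rm loc}$.

**Step 2: the relative entropy.** For a.e. $y$, (8.1) bounds $v$ away from zero on compact sets. Mollifying both equations in time gives
$$\frac d{dt}\int\psi_nu\log v=\int j_u\cdot\nabla(\psi_n\log v)+\int j_v\cdot\nabla(\psi_nu/v).$$
The field $v\nabla(\psi_nu/v)=\psi_ne+u\nabla\psi_n$ is tangential. Use (1.4) and integrate by parts, leaving the term $\log v\,j_u\cdot\nabla\psi_n$ as it is. Then integrate in $y$ and let $n\to\infty$. By Theorem 2(a) and (8.1), the terms with derivatives of $\psi_n$ vanish. We obtain, in integrated form on every interval $[0,t]$,
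$$\frac d{dt}\iint u\log v=-\iint\big(\alpha\Delta u\operatorname{div}(ua)+u\nabla\Phi_u\cdot a+\alpha\Delta v\operatorname{div}e+\nabla\Phi_v\cdot e\big).$$
Subtract this from the entropy identity for $u$. For $\mathcal K=\iint u\log(u/v)$ and $\Xi=\int\kappa za\,d\nu$ this gives
$$\mathcal K'=-\iint\alpha\Delta z\operatorname{div}e-\iint B\nabla z\cdot e-\int\big(f''(U)\nabla U-f''(V)\nabla V\big)\cdot(\nabla Z-\Xi).\tag{8.2}$$

**Step 3: the estimate.** Since $\operatorname{div}e=\Delta z-\operatorname{div}(za)$, the first two terms of (8.2) are at most
$$-c\|\Delta z\|_2^2+C\big(\|z\|_2^2+\|\nabla z\|_2^2\big).$$
For the third, write
$$f''(U)\nabla U-f''(V)\nabla V=f''(U)\nabla Z+\big(f''(U)-f''(V)\big)\nabla V.$$
Put $q=\int|z|\,d\nu$. Then $|Z|+|\Xi|\le Cq$ and $q\le C(U+V)\le C(1+|Z|)$. Also
$$\vartheta(Z^2-C)\le f''(U)\le C\vartheta(1+Z^2),\qquad|f''(U)-f''(V)|\le C\vartheta(1+|Z|)|Z|.$$
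By Young's inequality, the third term is at most
$$\vartheta\int\Big(-\tfrac12Z^2|\nabla Z|^2+C\big(|\nabla Z|^2+q^2+Z^4\big)\Big).$$
Applying (2.1) to $Z^2$ gives $\int Z^4\le\delta\int Z^2|\nabla Z|^2+C_\delta|Z|_2^4$, and $|Z|_2$ is bounded. Therefore
$$\mathcal K'\le-c\|\Delta z\|_2^2+C\big(\|z\|_2^2+\|\nabla z\|_2^2\big)\le C\int_Y|z|_1^2\,d\nu\le C\mathcal K.$$
The second inequality uses $\|\nabla z\|_2^2\le\|z\|_2\|\Delta z\|_2$ and (2.1). The third is Pinsker's inequality. Since $\mathcal K(0)=0$, Gronwall's lemma gives $u=v$.

Finally, by Theorem 1, every sequence $\tau\downarrow0$ has a subsequence along which $u_\tau\circ\pi_\tau\to v\circ\pi$ in $L^\infty(0,T;L^2)$. By (4.4) and the compactness of $v([0,T])$ in $L^2$, the functions $v\circ\pi_\tau$ have the same limit. Hence $u_\tau\to v$ in $L^\infty(0,T;L^2)$. ∎

## References

[ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, *Comm. Pure Appl. Math.* 12 (1959).

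[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[G] G. Grün, On Bernis' interpolation inequalities in multiple space dimensions, *Z. Anal. Anwend.* 20 (2001), 987–998.

[GGU] L. Giacomelli, G. Grün, J. Utley, Integral inequalities for the thin-film equation in multiple space dimension: improvements and applications, cvgmt preprint 7847 (2026).

[GHL] M. I. Gau, K. Hopf, M. Liero, Dissipative solutions for viscoelastic phase separation with degenerate mobility: a dynamic transport approach, arXiv:2610.11034.

[GST] U. Gianazza, G. Savaré, G. Toscani, The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation, *Arch. Ration. Mech. Anal.* 194 (2009).

[HHL] G. Heinze, K. Hopf, M. Liero, Dissipative solutions for fibred Wasserstein gradient flows of Cahn–Hilliard-type energies, arXiv:2610.23718.

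[KL] M. Kroemer, T. Laux, The Hele–Shaw flow as the sharp interface limit of the Cahn–Hilliard equation with disparate mobilities, *Comm. Partial Differential Equations* 47 (2022).

[LMS] S. Lisini, D. Matthes, G. Savaré, Cahn–Hilliard and thin film equations with nonlinear mobility as gradient flows in weighted-Wasserstein metrics, *J. Differential Equations* 253 (2012).

[LV] P.-L. Lions, C. Villani, Régularité optimale de racines carrées, *C. R. Acad. Sci. Paris* 321 (1995).

[M] K. Murai, The evolution variational inequality for weighted Wasserstein metrics in non-convex bounded domains, arXiv:2605.13420.

[MMS] D. Matthes, R. J. McCann, G. Savaré, A family of nonlinear fourth order equations of gradient flow type, *Comm. Partial Differential Equations* 34 (2009).

[MP] D. Matthes, V. Pazukhina, Solutions to fourth order degenerate parabolic equations obtained via weighted energy dissipation, arXiv:2609.05293.

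[P] R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, *ESAIM Control Optim. Calc. Var.* 24 (2018).
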